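\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{theorem}[lemma]{\sc Theorem}
\newtheorem{definition}[lemma]{\sc Definition}
\newtheorem{proposition}[lemma]{\sc Proposition}
\newtheorem{remark}{\sc Remark}[section]
\newtheorem{assumption}{\sc Assumption}[section]
\newtheorem{example}{\sc Example}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}
\title{Estimation with Competing Strategic Sensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a receiver that estimates a state from side information and the messages of $N$ privately biased sensors, each of which commits to an arbitrary stochastic policy. We extend the single-sensor theorem of Farokhi, Teixeira, and Langbort to any number of sensors, and from one family of equilibria to all of them. For the linear least mean square receiver, we prove an identity that holds at every equilibrium. When the biases are independent of the state, it forces exact recovery of an $n$-dimensional state from two sensors with $n$-dimensional messages, or from $2n$ sensors with scalar messages. The number $2n$ is sharp. For homogeneous sensors with $n$-dimensional messages and arbitrary correlations, we find the exact number of sensors beyond which every equilibrium reveals the state. We then consider a Bayesian receiver and independent biases. Here, exact recovery fails at some equilibrium for every $N$. Nevertheless, the error at every equilibrium is $O(\exp(-cN^{1/3}))$, whatever the prior of the state. For finitely many states, the decay is exponential, and this cannot be improved in general.
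\end{abstract}

\section{Introduction}
A crowd-sensing platform collects data from people who may prefer it to reach a wrong conclusion. Its operator needs to know whether recruiting more participants makes the estimate better, and how many are enough.

Farokhi, Teixeira, and Langbort~\cite{FTL} proposed a model for this question. The receiver estimates a Gaussian state $x$, while sensor $i$ would like the estimate to be $x+\theta_i$, where $\theta_i$ is its private information. The sensors commit to their policies and the receiver responds. The main theorem of that paper~\cite[Theorem~II.2]{FTL} constructs a linear equilibrium for a single sensor, with side information and with no restriction on the sensor's policy. For several simultaneous sensors, the analysis there is confined to scalar affine messages and independent private information. It produces an equilibrium whose error increases to the prior variance as $N$ grows~\cite[Theorem~III.3 and Corollary~III.4]{FTL}, and it suggests that nonlinear policies could be even more harmful.

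In this paper, we treat the game of the single-sensor theorem for every $N$. We allow arbitrary policies, arbitrary correlations, and asymmetric equilibria. We first keep the linear least mean square (LMS) receiver of that theorem. We show that, unless its bias opposes the state, each sensor accounts for at least half of the normalized error in every direction that it influences. This leaves room for only a few sensors, and beyond that number the state is revealed exactly (Theorem~\ref{tho:main}). For homogeneous sensors with $n$-dimensional messages, we obtain a necessary and sufficient condition (Theorem~\ref{tho:threshold}).

It is natural to ask whether exact recovery persists when the receiver computes the conditional mean. It does for affine equilibria (Proposition~\ref{prop:affine}), but we disprove it in general (Theorem~\ref{tho:lower}). What survives is that the error at every equilibrium decays faster than any power of $N$ (Theorem~\ref{tho:upper}). We do not determine the exact rate for a Gaussian state.

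The single-sensor problem is an instance of Bayesian persuasion~\cite{KG,RS}. With a Gaussian prior and quadratic costs, Tamura~\cite{Tamura} solved it by a spectral decomposition, and our Lemma~\ref{lemma:br} adapts that argument. Akyol, Langbort, and Ba\c{s}ar~\cite{ALB} proved uniqueness in the scalar case; see~\cite{SAB,MVL} for dynamic and other extensions. Our setting differs from the closest work on several senders in the following ways:
\begin{itemize}
\item[(1)] In~\cite{FTL}, the receiver is required to be optimal only against the equilibrium policies. In the multiple-sensor construction, it continues to use only the average of the messages after a deviation. Our receiver uses all the messages after every deviation. Our results thus do not contradict~\cite{FTL}, but they show that the degradation found there depends on that off-equilibrium rule.
\item[(2)] In the multi-sender games of Gentzkow and Kamenica~\cite{GK}, Tamura~\cite{Tamura}, and Velicheti, Bastopcu, and Ba\c{s}ar~\cite{VBB}, each sender can signal about the entire state, which includes the biases of the others. The last paper constructs partially revealing linear equilibria in the Gaussian case. Here, $\theta_i$ is known only to sensor $i$, and this changes the outcome.
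\item[(3)] It is known that full revelation is \emph{an} equilibrium, since no sender can withdraw what the others report~\cite{GK,VBB}; see also~\cite{FSC} for outlier-rejecting receivers. Our statements concern \emph{every} equilibrium. Ravindran and Cui~\cite{RC} prove statements of that kind for finitely many states and zero-sum payoffs. Our game is not zero-sum.
\end{itemize}

Section~\ref{sec:lms} treats the LMS receiver and Section~\ref{sec:bayes} the Bayesian receiver. Section~\ref{sec:conclusion} lists the questions that remain. Two longer arguments are given in the appendices.

\subsection{Notation}
For symmetric matrices, $A\geq0$ and $A>0$ denote positive semi-definiteness and positive definiteness. The pseudoinverse of $A$ is $A^\dag$ and its spectral norm is $\|A\|$. We write $|\cdot|$ for the Euclidean norm, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the inner product and norm of scalar random variables in $L^2$. Projections act on random vectors componentwise. The notation $\E\{u;\mathcal A\}$ means $\E\{u\mathbf 1_{\mathcal A}\}$. Logarithms are natural.

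\section{Multiple Sensors with Side Information}\label{sec:lms}

\subsection{Static Estimation with the LMS Receiver}
The receiver observes side information $y$, which may be absent, and messages
\[
z_i=\gamma_i(x,y,\theta_i,\xi_i)\in\R^{k_i},\qquad i=1,\dots,N.
\]
Here $x,\theta_i\in\R^n$, the dimensions $k_i\geq1$ are fixed, and the $\xi_i$ are uniform random variables, independent of each other and of everything else. A policy $\gamma_i$ is any measurable map for which $z_i$ is square integrable. The \emph{LMS receiver} takes $\hat x$ to be the orthogonal projection of $x$ onto the span $H$ of the constants and the components of $y,z_1,\dots,z_N$. The cost of sensor $i$ is $J_i=\E\{|x+\theta_i-\hat x|^2\}$.

\begin{definition}\textsc{(Equilibrium):}\label{def:eq} A profile $(\gamma_1,\dots,\gamma_N)$ is an equilibrium if no sensor can lower its cost by changing its own policy, the estimate $\hat x$ being recomputed after the change. It is \emph{fully revealing} if $\hat x=x$ almost surely.
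\end{definition}

For $N=1$, this is the game solved in~\cite[Theorem~II.2]{FTL}.

\begin{assumption}\label{ass:gauss} The vector $(x,y,\theta_1,\dots,\theta_N)$ is Gaussian with zero mean and positive definite covariance.
\end{assumption}

Let $\Sigma=\Cov(x\,|\,y)$, and write
\begin{equation}\label{eqn:tau}
\tau_i:=\theta_i+\tfrac12x=A_ix+L_iy+w_i,
\end{equation}
where $(w_1,\dots,w_N)$ is independent of $(x,y)$ and has positive definite covariance. If $\theta_i$ and $x$ are independent given $y$, then $A_i=I/2$. Because $\E\{|\hat x|^2\}=\E\{x^\top\hat x\}$, we have
\begin{equation}\label{eqn:cost}
J_i=\E\{|x+\theta_i|^2\}-2\E\{\tau_i^\top\hat x\}.
\end{equation}

Fix the policies of the sensors other than $i$. Let $H_{-i}$ be defined like $H$ but without $z_i$, and let $\tilde x,\tilde\tau$ be the projections of $x,\tau_i$ onto $H_{-i}^\perp$. For $h\in H_{-i}^\perp$, put $d(h)=\E\{\tilde xh\}$ and $t(h)=\E\{\tilde\tau h\}$. Define the self-adjoint operator of finite rank
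\begin{equation}\label{eqn:B}
B_ih=t(h)^\top\tilde x+d(h)^\top\tilde\tau,\qquad \langle h,B_ih\rangle=2d(h)^\top t(h).
\end{equation}

\begin{lemma}\label{lemma:br} The operator $B_i$ has exactly $r_i=\rank\Cov(\tilde x)$ positive eigenvalues, counted with multiplicity. Let $p_i=\min(k_i,r_i)$. A policy of sensor $i$ is a best response if and only if $H\ominus H_{-i}$ is spanned by orthonormal eigenvectors for the $p_i$ largest eigenvalues of $B_i$, together with a subspace of $\ker B_i$. Some linear function of $(x,\theta_i)$ is a best response. Moreover, $d(h)=0$ for $h\in\ker B_i$.
\end{lemma}

\begin{IEEEproof} Put $O_i=(x,y,(w_l,\xi_l)_{l\neq i})$. Every element of $H_{-i}$ is a function of $O_i$. Hence, if $a^\top\tilde x+b^\top\tilde\tau=0$, then $b^\top w_i$ is a function of $O_i$. This forces $b=0$, because $\Cov(w_i\,|\,O_i)>0$. It follows that $d(h)=0$ on $\ker B_i$, and that the range of $h\mapsto(d(h),t(h))$ is $\range\Cov(\tilde x)\times\R^n$. On this space, the quadratic form $2d^\top t$ has exactly $r_i$ positive squares.

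Let $\Pi$ be the orthogonal projection onto $H\ominus H_{-i}$, whose dimension is at most $k_i$. By~\eqref{eqn:cost} and~\eqref{eqn:B}, $J_i$ equals a constant minus
\[
\trace(\Pi B_i)=\sum\nolimits_j\lambda_j\|\Pi h_j\|_2^2,
\]
where $h_j$ are orthonormal eigenvectors for the nonzero eigenvalues $\lambda_j$. The weights $\|\Pi h_j\|_2^2$ lie in $[0,1]$ and sum to at most $k_i$. The trace is therefore at most the sum of the $p_i$ largest eigenvalues, with equality exactly for the subspaces in the statement. Equality is attained by sending $t(h_j)^\top x+d(h_j)^\top\tau_i$ for those $p_i$ eigenvectors, since the projection of this variable onto $H_{-i}^\perp$ is $\lambda_jh_j$.
\end{IEEEproof}

We measure the total message dimension by
\[
K=\frac1n\sum_{i=1}^N\min(k_i,n).
\]
Thus $K=N$ if $k_i\geq n$ for all $i$, and $K=N/n$ for scalar messages.

\begin{theorem}\label{tho:main} Let Assumption~\ref{ass:gauss} hold. Consider any equilibrium for the LMS receiver, with error covariance $P=\Cov(x-\hat x)$ of rank $r$. There exist a measurable function $\varphi$ and matrices $C_i\geq0$, with $\rank C_i=\min(k_i,r)$ and $\range C_i\subseteq\range P$, such that
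\begin{equation}\label{eqn:structure}
\hat x=\varphi(x,y)+\sum_{i=1}^NC_iw_i .
\end{equation}
With $W=\Cov(\sum_iC_iw_i)$, they satisfy
\begin{equation}\label{eqn:identity}
\frac12\sum_{i=1}^N\min(k_i,r)+\sum_{i=1}^N\trace(A_iC_i)=\trace(P^\dag W)\leq r-\trace(\Sigma^{-1}P).
\end{equation}
If $K\geq2$, a fully revealing equilibrium exists. If, in addition, $A_i+A_i^\top\geq0$ for all $i$, then every equilibrium is fully revealing.
\end{theorem}

\begin{IEEEproof} Let $h_{ij}$, $j\leq p_i$, be the eigenvectors given by Lemma~\ref{lemma:br}, with eigenvalues $\lambda_{ij}>0$. Put $d_{ij}=d(h_{ij})$, $t_{ij}=t(h_{ij})$, and
\[
C_i=\sum\nolimits_j\lambda_{ij}^{-1}d_{ij}d_{ij}^\top .
\]
The form $2d(h)^\top t(h)$ is positive definite on the span of these eigenvectors. Hence the $d_{ij}$ are linearly independent for fixed $i$, and $\rank C_i=p_i$.

The estimate $\hat x$ is the projection of $x$ onto $H_{-i}$ plus $\sum_jd_{ij}h_{ij}$. By~\eqref{eqn:B}, $h_{ij}-\lambda_{ij}^{-1}d_{ij}^\top w_i$ is a function of $O_i$. Consequently, for each $i$, the vector $\hat x-\sum_lC_lw_l$ almost surely equals a function that does not involve $(w_i,\xi_i)$. The law of $((x,y),(w_1,\xi_1),\dots,(w_N,\xi_N))$ has the same null sets as the product of the laws of these blocks. Fubini's theorem gives~\eqref{eqn:structure}.

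Write $e=x-\hat x=e_0-\sum_iC_iw_i$, where $e_0$ is a function of $(x,y)$. The two terms are independent and have zero mean, so $P=\Cov(e_0)+W$. If $Pv=0$, then $\sum_iv^\top C_iw_i=0$, and thus $C_iv=0$ for all $i$. This proves $\range C_i\subseteq\range P$ and $p_i\leq r$. Since $r\leq r_i$, we get $p_i=\min(k_i,r)$.

The error $e$ is orthogonal to $H$, which contains $h_{ij}$ and $H_{-i}$. Also, $\E\{ex^\top\}=P$. Using~\eqref{eqn:tau} and~\eqref{eqn:B}, we obtain
\[
0=\lambda_{ij}\E\{eh_{ij}\}=Pt_{ij}+PA_i^\top d_{ij}+\E\{ew_i^\top\}d_{ij}.
\]
Multiply on the left by $\lambda_{ij}^{-1}d_{ij}^\top P^\dag$, and use $d_{ij}^\top P^\dag P=d_{ij}^\top$ and $2d_{ij}^\top t_{ij}=\lambda_{ij}$. Summing over $j$ gives
\[
0=\tfrac12p_i+\trace(A_iC_i)+\trace(P^\dag\E\{ew_i^\top\}C_i).
\]
Since $\sum_i\E\{ew_i^\top\}C_i=-W$, summing over $i$ gives the equality in~\eqref{eqn:identity}. The cross-covariance of $e_0$ with $x-\E\{x|y\}$ is $P$, so $\Cov(e_0)\geq P\Sigma^{-1}P$. The inequality in~\eqref{eqn:identity} now follows from $\trace(P^\dag P)=r$.

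Suppose that $K\geq2$. Let sensor $i$ send $\min(k_i,n)$ linear functionals of $x$, chosen so that any $n$ of all the functionals are linearly independent. Any $N-1$ sensors send at least $Kn-n\geq n$ of them. No deviation changes $\hat x=x$, so this is an equilibrium.

Finally, suppose also that $A_i+A_i^\top\geq0$ for all $i$, and that $r\geq1$. Then $\trace(A_iC_i)\geq0$ and $\min(k_i,r)\geq r\min(k_i,n)/n$. The left side of~\eqref{eqn:identity} is at least $Kr/2\geq r$, while the right side is less than $r$. Therefore, $r=0$.
\end{IEEEproof}

\begin{remark} The theorem imposes no condition on the correlations between the $w_i$ beyond nondegeneracy. Also, the policies and deviations used in this section do not involve $y$. The results therefore remain true if the sensors cannot observe the side information.
\end{remark}

For scalar messages and the independence assumptions of~\cite[Theorem~III.3]{FTL}, we conclude that $2n$ sensors are enough. The next result shows that this number cannot be lowered.

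\begin{proposition}\label{prop:sharp} Suppose that there is no side information, that $x,\theta_1,\dots,\theta_N$ are independent standard Gaussian vectors, and that $k_i=1$ for all $i$. If $N<2n$, there is a linear equilibrium that is not fully revealing.
\end{proposition}

\begin{IEEEproof} Put $\rho=\max(1,N/n)<2$. If $N\leq n$, take orthonormal vectors $f_1,\dots,f_N$. Otherwise, take unit vectors with $\sum_if_if_i^\top=\rho I$; such tight frames exist for all $N\geq n$~\cite{BF}. Let $z_i=gf_i^\top x+f_i^\top\theta_i$, where $g$ is the positive root of $(2-\rho)g^2-g-1=0$.

For sensor $i$, we have $\Cov(\tilde x)=(I+g^2\sum_{l\neq i}f_lf_l^\top)^{-1}$. Its largest eigenvalue is $s=1/(1+g^2(\rho-1))$, with eigenvector $f_i$. The operator $B_i$ splits into blocks, one for each member $f$ of an orthonormal eigenbasis of $\Cov(\tilde x)$. If $f$ has eigenvalue $s'$, then its block in the basis $(f^\top\tilde x/\sqrt{s'},f^\top\theta_i)$ is
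\[
\begin{bmatrix}s'&\sqrt{s'}\\ \sqrt{s'}&0\end{bmatrix}.
\]
The positive eigenvalue of this matrix increases with $s'$. The projection of $z_i$ onto $H_{-i}^\perp$ has coordinates $(g\sqrt s,1)$ in the block of $f_i$. Our choice of $g$ gives $g^2-g=1/s$, so this is an eigenvector with eigenvalue $gs>0$. By Lemma~\ref{lemma:br}, $z_i$ is a best response. The error covariance is $(I+g^2\sum_lf_lf_l^\top)^{-1}\neq0$.
\end{IEEEproof}

\subsection{Static Estimation with Homogeneous Sensors}
We now remove the sign condition on $A_i$. Call the sensors \emph{homogeneous} if $A_i=A$, $\Cov(w_i)=V$, and $\E\{w_iw_l^\top\}=U$ for all $i\neq l$. This covers the symmetric covariance model of~\cite[Section~III-A]{FTL}, without requiring the cross-covariances to vanish. The average $\bar w$ of the $w_i$ has covariance $\bar V=(V+(N-1)U)/N$. Define
\[
\chi=\max_{d\neq0}\frac{-d^\top Ad}{\sqrt{(d^\top\Sigma^{-1}d)(d^\top\bar Vd)}} .
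\]

\begin{theorem}\label{tho:threshold} Let Assumption~\ref{ass:gauss} hold, let the sensors be homogeneous, and let $K\geq2$. If some equilibrium for the LMS receiver is not fully revealing, then
\begin{equation}\label{eqn:threshold}
\chi>0\quad\text{and}\quad K\leq1+\sqrt{1+\chi^2}.
\end{equation}
If $k_i\geq n$ for all $i$, so that $K=N$, then~\eqref{eqn:threshold} is also sufficient for such an equilibrium to exist, and it can be taken linear and symmetric.
\end{theorem}

\begin{IEEEproof} Suppose that $r\geq1$ in Theorem~\ref{tho:main}, and put $C=\sum_iC_i$. The average $\bar w$ is uncorrelated with each $w_i-\bar w$, so $W\geq C\bar VC$. Since $\range C\subseteq\range P$, there are linearly independent vectors $d_1,\dots,d_r$ and numbers $c_j\geq0$ with $P=\sum_jd_jd_j^\top$ and $C=\sum_jc_jd_jd_j^\top$. Moreover, $d_j^\top P^\dag d_l$ is $1$ if $j=l$ and $0$ otherwise. Put $s=\trace(\Sigma^{-1}P)/r>0$ and $u=\trace(P^\dag W)/r$. Then
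\[
\sum\nolimits_jd_j^\top\Sigma^{-1}d_j=rs,\qquad \sum\nolimits_jc_j^2d_j^\top\bar Vd_j=\trace(P^\dag C\bar VC)\leq ru .
\]
With $\chi_+=\max(\chi,0)$, the Cauchy--Schwarz inequality gives $-\trace(AC)\leq\chi_+r\sqrt{su}$. Hence~\eqref{eqn:identity} yields
\[
K/2\leq u+\chi_+\sqrt{su},\qquad s+u\leq1 .
\]
If $\chi\leq0$, this contradicts $K\geq2$. If $\chi>0$, the maximum of $u+\chi\sqrt{su}$ over $s,u\geq0$ with $s+u\leq1$ is $(1+\sqrt{1+\chi^2})/2$. This proves~\eqref{eqn:threshold}.

For the converse, let $d$ be a unit vector attaining $\chi$. Every sensor uses $n-1$ components of its message to report the projection of $x$ onto $d^\perp$. Given this projection and $y$, the unknown part of $x$ is $\zeta d$, where $\zeta$ is a centered Gaussian variable with variance $\sigma^2=1/(d^\top\Sigma^{-1}d)$. Put $\alpha=d^\top Ad<0$ and $\bar v=d^\top\bar Vd$, so that $\chi^2=\alpha^2\sigma^2/\bar v$. Condition~\eqref{eqn:threshold} says that $\chi^2\geq N(N-2)$. Therefore,
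\begin{equation}\label{eqn:g}
(N-2)\sigma^2g^2+2\alpha\sigma^2g+N\bar v=0
\end{equation}
has a positive root $g$. With $q=g-\alpha>0$, sensor $i$ also sends $d^\top(qx+\tau_i)$. Up to terms that the receiver knows, this is $u_i=g\zeta+d^\top w_i$. By symmetry, the estimate of $\zeta$ is $c\sum_iu_i$ with
\[
c=\frac{g\sigma^2}{N(g^2\sigma^2+\bar v)}=\frac1{2q},
\]
where the last equality is~\eqref{eqn:g}. The error variance is $\sigma^2\bar v/(g^2\sigma^2+\bar v)>0$.

Fix $i$, and let $\tilde\zeta,\tilde\eta,\tilde u$ be the projections of $\zeta,d^\top\tau_i,u_i$ onto $H_{-i}^\perp$. Then $\tilde u=q\tilde\zeta+\tilde\eta$ and $B_ih=\langle\tilde\eta,h\rangle\tilde\zeta+\langle\tilde\zeta,h\rangle\tilde\eta$. This operator has one positive eigenvalue, with eigenvector $\|\tilde\eta\|_2\tilde\zeta+\|\tilde\zeta\|_2\tilde\eta$. The regression coefficient of $u_i$ is $c=\langle\tilde\zeta,\tilde u\rangle/\|\tilde u\|_2^2$, so
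\[
q^2\|\tilde\zeta\|_2^2-\|\tilde\eta\|_2^2=\langle\tilde u,2q\tilde\zeta-\tilde u\rangle=0 .
\]
Thus $\tilde u$ is proportional to that eigenvector. It spans $H\ominus H_{-i}$, and Lemma~\ref{lemma:br} completes the proof.
\end{IEEEproof}

\begin{example} Let $n=1$, with no side information, and let $\theta_i=\mu x+w_i$, where $x,w_1,\dots,w_N$ are independent standard Gaussian variables. Then $\chi=-(\mu+\frac12)\sqrt N$. For $N\geq2$, an equilibrium with nonzero error exists if and only if
\[
\mu<-\tfrac12\quad\text{and}\quad N\leq2+(\mu+\tfrac12)^2 .
\]
For $\mu=0$, the traffic example of~\cite{FTL}, two sensors give zero error at every equilibrium. For $\mu=-1$, the messages $z_i=x+w_i$ form an equilibrium of two sensors with error variance $1/3$, while three sensors always reveal the state.
\end{example}

\section{Bayesian Receiver}\label{sec:bayes}
We now use Definition~\ref{def:eq} with $\hat x=\E\{x\,|\,y,z_1,\dots,z_N\}$, and write $D=\E\{|x-\hat x|^2\}$. Formula~\eqref{eqn:cost} remains valid. For this receiver, the dimension of a general message is immaterial, since any finite list of real numbers can be encoded measurably in one bounded real number.

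\subsection{Static Estimation with Affine Policies}
Call a policy \emph{affine} if it is an affine function of $(x,y,\theta_i)$ plus independent Gaussian noise.

\begin{proposition}\label{prop:affine} Let Assumption~\ref{ass:gauss} hold. An affine profile is an equilibrium for the LMS receiver if and only if it admits no profitable affine deviation against the Bayesian receiver. If $k_i\geq n$ for all $i$, this holds if and only if it is an equilibrium for the Bayesian receiver.
\end{proposition}

\begin{IEEEproof} The two receivers agree on affine profiles, and Lemma~\ref{lemma:br} provides a linear best response. This proves the first claim. Now let sensor $i$ deviate arbitrarily against the Bayesian receiver. The other messages are jointly Gaussian with $(x,y,\tau_i)$, so $\tilde x$ and $\tilde\tau$ are also the residuals of the conditional expectations given $(y,z_{-i})$. Hence $J_i$ is the constant in the proof of Lemma~\ref{lemma:br} minus $\trace(\Pi B_i)$, where $\Pi$ now projects onto $L^2(y,z_{-i},z_i)\ominus L^2(y,z_{-i})$. This trace is at most the sum of the positive eigenvalues of $B_i$. For $k_i\geq n$, a linear policy attains that sum.
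\end{IEEEproof}

Theorems~\ref{tho:main} and~\ref{tho:threshold} therefore apply to all affine equilibria of the Bayesian game.

\subsection{Static Estimation with General Policies}
For the rest of the paper, we replace Assumption~\ref{ass:gauss} with the following.

\begin{assumption}\label{ass:iid} The $\theta_i$ are independent Gaussian vectors with zero mean and common covariance $V>0$, and are independent of $(x,y)$. The law of $(x,y)$ is arbitrary, subject to $\E\{|x|^2\}<\infty$.
\end{assumption}

\begin{theorem}\label{tho:upper} There are universal constants $c,C>0$ such that, under Assumption~\ref{ass:iid}, every equilibrium for the Bayesian receiver satisfies
\begin{equation}\label{eqn:upper}
D\leq Cn\|V\|\exp\big(-c(N/n^2)^{1/3}\big).
\end{equation}
If distinct values of $x$ are at distance at least $\delta_0>0$, then $D\leq C'e^{-c'N}$, where $c',C'>0$ depend only on $n$, $V$, and $\delta_0$.
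\end{theorem}

The proof compares the influence that one sensor can secure with the total influence available to $N$ independent sensors. The principle that independent agents cannot all be influential is familiar from~\cite{AS}. We use it through the standard Gaussian estimate~\eqref{eqn:level}.

\begin{IEEEproof} After a rotation and a scaling, $V$ is diagonal with entries $\sigma_j^2\leq\|V\|=1$. Put $a_i=\E\{\theta_i^\top(\hat x-x)\}$, and let $a$ be the average of the $a_i$. We have
\[
J_i=\trace V-2a_i+D .
\]
Revealing $x$ costs $\trace V$, so $D\leq2a_i$ for all $i$, and $D\leq2a$. We may assume that $a>0$. Let $x'$ be a draw from the posterior of $x$ given $Y=(y,z_1,\dots,z_N)$, conditionally independent of all other variables. Then $\E\{|x'-x|^2\}=2D\leq4a$. Put $\Delta_j=x'_j-x_j$.

\emph{Step 1: a deviation at each scale.} Fix a coordinate $j$ and $\delta>0$, and let $\upsilon$ be uniform on $[0,\delta)$. Let sensor $i$ send three items: its equilibrium message computed from an independent copy of $\theta_i$, the number $\upsilon$, and the integer
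\[
\lfloor(x_j+\upsilon)/\delta\rfloor+\mathbf 1\{\theta_{ij}>0\}.
\]
The first item, together with $y$ and the other messages, has the same joint law with $x$ as $Y$, and we denote this tuple by $Y$ in this step. Now $(x,Y,\upsilon)$ is independent of $\theta_i$. The new error is at most $D$. The equilibrium condition therefore implies that the new value $a_i'$ of $a_i$ satisfies $a'_i\leq a_i$.

Only coordinate $j$ contributes to $a_i'$. Condition on $(Y,\upsilon)$, and let $p_k$ and $m_k$ be the probability of the cell $\{\lfloor(x_j+\upsilon)/\delta\rfloor=k\}$ and the mean of $x_j$ on it. The integer $k+1$ is sent from cell $k$ if $\theta_{ij}>0$, and from cell $k+1$ otherwise. It leads to the estimate $m=(p_km_k+p_{k+1}m_{k+1})/(p_k+p_{k+1})$. With $s_j=\E\{|\theta_{ij}|\}=\sigma_j\sqrt{2/\pi}$, its contribution to $a_i'$ is
\[
\frac{s_j}2\big[p_k(m-m_k)+p_{k+1}(m_{k+1}-m)\big]
=s_j\frac{p_kp_{k+1}}{p_k+p_{k+1}}(m_{k+1}-m_k)
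\geq s_jp_kp_{k+1}(m_{k+1}-m_k).
\]
Summing over $k$, we see that $a'_i$ is at least $s_j$ times the expectation of $\Delta_j$ on the event that $x'_j$ lies in the cell following that of $x_j$. If $0<\Delta_j\leq\delta$, this event has probability $\Delta_j/\delta$ over $\upsilon$. The law of $\Delta_j$ is symmetric, so
\[
a\geq\min_ia_i\geq\frac{s_j}{2\delta}\E\{\Delta_j^2;|\Delta_j|\leq\delta\}.
\]
For $\eta_j=\sigma_j\Delta_j$, this reads $\E\{\eta_j^2;|\eta_j|\leq\delta\}\leq\sqrt{2\pi}\,a\delta$ for all $\delta>0$. Hence $\P\{2^{k-1}u<|\eta_j|\leq2^ku\}\leq4\sqrt{2\pi}\,a/(2^ku)$. Summing over $k\geq1$, and also using Chebyshev's inequality, we get
\begin{equation}\label{eqn:tail}
\P\{|\eta_j|>u\}\leq\min\{1,\,11a/u,\,4a/u^2\},\qquad u>0 .
\end{equation}

\emph{Step 2: the total influence.} Return to the equilibrium. The variables $Z_j=\sum_i\theta_{ij}/(\sigma_j\sqrt N)$ are standard Gaussian. Since $\hat x=\E\{x'|Y\}$ and $x'$ is conditionally independent of the $\theta_i$,
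\begin{equation}\label{eqn:sum}
\sqrt N\,a=\sum_{j=1}^n\E\{Z_j\eta_j\}.
\end{equation}
The Cauchy--Schwarz inequality gives $a\leq4n/N$. This proves~\eqref{eqn:upper} for $N<88n$, so assume that $a\leq1/22$ and put $L=\log(1/a)$.

For an event $\mathcal A$ of probability $p$, Jensen's inequality and $\E\{e^{s|Z_j|}\}\leq2e^{s^2/2}$, optimized over $s>0$, give
\begin{equation}\label{eqn:level}
\E\{|Z_j|;\mathcal A\}\leq\omega(p):=p\sqrt{2\log(2/p)} .
\end{equation}
The function $\omega$ is increasing on $(0,1]$. By~\eqref{eqn:tail},
\begin{align*}
\E\{|Z_j\eta_j|\}&\leq\int_0^\infty\omega(\P\{|\eta_j|>u\})\,\mathrm du\\
&\leq11a\,\omega(1)+\int_{11a}^1\frac{11a}u\sqrt{2L}\,\mathrm du+\int_1^\infty\frac{4a}{u^2}\sqrt{2L+4\log u}\,\mathrm du\leq C_1aL^{3/2},
\end{align*}
with $C_1$ universal. Now~\eqref{eqn:sum} gives $\sqrt N\leq C_1nL^{3/2}$. Since $D\leq2e^{-L}$, this proves~\eqref{eqn:upper}.

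If the values of $x$ are $\delta_0$-separated, then $\P\{|\eta_j|>u\}\leq4a/\max(u,\delta_0)^2$. For large $N$, the same integral is then at most $C_2a\sqrt L$, with $C_2$ depending only on $\delta_0$. Thus $N\leq C_2^2n^2L$, and the exponential bound follows.
\end{IEEEproof}

\subsection{Equilibria that Do Not Reveal the State}
We finally show that the error need not be zero. Consider the following \emph{binary game} with parameter $\kappa\geq0$. The state $b$ is uniform on $\{-1,1\}$. Sensor $i$ observes $b$ and an independent standard Gaussian variable $t_i$, and maximizes
\[
\E\{t_i(\hat b-b)\}-\kappa\E\{(\hat b-b)^2\},
\]
where $\hat b$ is the posterior mean of $b$. Full revelation is an equilibrium of this game, so a fixed-point argument has to be kept away from it.

\begin{lemma}\label{lemma:binary} For every $\kappa_0>0$, there exists $\varepsilon>0$ with the following property. For all $N\geq2$ and $\kappa\in[0,\kappa_0]$, the binary game has a symmetric equilibrium with $\E\{(\hat b-b)^2\}\geq\varepsilon^N$. The equilibrium can be chosen as a Borel function of $\kappa$.
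\end{lemma}

\begin{IEEEproof} See Appendices~\ref{app:fixed} and~\ref{app:slack}.
\end{IEEEproof}

\begin{theorem}\label{tho:lower} Let Assumption~\ref{ass:iid} hold. Suppose either that $(x,y)$ is a nondegenerate Gaussian vector, or that $x$ is uniform on two opposite nonzero points and there is no side information. There exist $c_0,\varepsilon>0$ such that, for every $N\geq2$, the game with the Bayesian receiver has a symmetric equilibrium with $D\geq c_0\varepsilon^N$.
\end{theorem}

\begin{IEEEproof} Write $x-\E\{x|y\}=bv$, where $b\in\{-1,1\}$ and the first nonzero coordinate of $v$ is positive. In both cases, $b$ is uniform and independent of $(y,v)$. Put
\[
\sigma_v=\sqrt{v^\top Vv},\qquad t_i=v^\top\theta_i/\sigma_v,\qquad \kappa(v)=|v|^2/(2\sigma_v),
\]
and choose $\kappa_0$ with $\P\{\kappa(v)\leq\kappa_0\}>0$. Every sensor reports $v$. If $\kappa(v)>\kappa_0$, it also reports $b$. Otherwise, it also sends the message prescribed by Lemma~\ref{lemma:binary} for the parameter $\kappa(v)$.

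Since $N\geq2$, the receiver learns $v$ after any unilateral deviation. Then $\hat x-x=(\hat b-b)v$, and the cost of sensor $i$ conditional on $(y,v)$ is
\[
\trace V-2\sigma_v\big(\E\{t_i(\hat b-b)\,|\,y,v\}-\kappa(v)\E\{(\hat b-b)^2\,|\,y,v\}\big).
\]
Conditional on $(y,v)$, any deviation is a policy in the binary game, because the part of $\theta_i$ independent of $t_i$ only serves as private randomization. Hence no deviation is profitable. Finally, $D\geq\varepsilon^N\E\{|v|^2;\kappa(v)\leq\kappa_0\}$.
\end{IEEEproof}

\begin{remark} For the two-point state, Theorems~\ref{tho:upper} and~\ref{tho:lower} show that the largest equilibrium error is $e^{-\Theta(N)}$. For a Gaussian state, they place it between $e^{-O(N)}$ and $e^{-\Omega(N^{1/3})}$. When $x$ is Gaussian and $K\geq2$, every affine equilibrium has zero error, so nonlinear policies do harm the receiver. The harm, however, vanishes rapidly with $N$.
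\end{remark}

\section{Conclusions and Future Work}\label{sec:conclusion}
We studied all equilibria of the strategic estimation game with several privately biased sensors. For the LMS receiver, a single identity gives sharp conditions under which competition reveals the state exactly. For the Bayesian receiver and independent biases, no finite number of sensors guarantees exact recovery, but the error decays superpolynomially at every equilibrium. We do not know whether this decay is exponential for a Gaussian state. Non-affine equilibria with correlated biases and a Bayesian receiver also remain to be studied, as does the exact threshold for short messages and general covariances.

\begin{thebibliography}{99}
\bibitem{FTL} F.~Farokhi, A.~M.~H. Teixeira, and C.~Langbort, ``Estimation with strategic sensors,'' \emph{IEEE Trans. Autom. Control}, vol.~62, no.~2, 2017. Statement numbers refer to arXiv:1402.4031.
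\bibitem{KG} E.~Kamenica and M.~Gentzkow, ``Bayesian persuasion,'' \emph{Amer. Econ. Rev.}, vol.~101, no.~6, 2011.
\bibitem{RS} L.~Rayo and I.~Segal, ``Optimal information disclosure,'' \emph{J. Polit. Econ.}, vol.~118, no.~5, 2010.
\bibitem{Tamura} W.~Tamura, ``Bayesian persuasion with quadratic preferences,'' SSRN working paper, 2018.
\bibitem{ALB} E.~Akyol, C.~Langbort, and T.~Ba\c{s}ar, ``Information-theoretic approach to strategic communication as a hierarchical game,'' \emph{Proc. IEEE}, vol.~105, no.~2, 2017.
\bibitem{SAB} M.~O. Sayin, E.~Akyol, and T.~Ba\c{s}ar, ``Hierarchical multistage Gaussian signaling games in noncooperative communication and control systems,'' \emph{Automatica}, vol.~107, 2019.
\bibitem{MVL} H.~Munif, V.~S. Varma, and S.~Lasaulce, ``Strategic Gaussian signaling under linear sensitivity mismatch,'' arXiv:2602.19292, 2026.
\bibitem{GK} M.~Gentzkow and E.~Kamenica, ``Competition in persuasion,'' \emph{Rev. Econ. Stud.}, vol.~84, no.~1, 2017.
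\bibitem{VBB} R.~K. Velicheti, M.~Bastopcu, and T.~Ba\c{s}ar, ``Value of information in games with multiple strategic information providers,'' arXiv:2306.14886, 2023.
\bibitem{FSC} F.~Farokhi, I.~Shames, and M.~Cantoni, ``Promoting truthful behaviour in participatory-sensing mechanisms,'' arXiv:1503.02784, 2015.
\bibitem{RC} D.~Ravindran and Z.~Cui, ``Competing persuaders in zero-sum games,'' arXiv:2008.08517, 2020.
\bibitem{BF} J.~J. Benedetto and M.~Fickus, ``Finite normalized tight frames,'' \emph{Adv. Comput. Math.}, vol.~18, 2003.
\bibitem{AS} N.~I. Al-Najjar and R.~Smorodinsky, ``Pivotal players and the characterization of influence,'' \emph{J. Econ. Theory}, vol.~92, no.~2, 2000.
\bibitem{Glicksberg} I.~L. Glicksberg, ``A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points,'' \emph{Proc. Amer. Math. Soc.}, vol.~3, 1952.
\bibitem{KRN} K.~Kuratowski and C.~Ryll-Nardzewski, ``A general theorem on selectors,'' \emph{Bull. Acad. Polon. Sci.}, vol.~13, 1965.
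\end{thebibliography}

\appendices

\section{Proof of Lemma~\ref{lemma:binary}: The Fixed Point}\label{app:fixed}
Let $\ell_i\in[-\infty,\infty]$ be the log-likelihood ratio of the message of sensor $i$. The messages are independent given $b$, so $\hat b=\tanh(\frac12\sum_i\ell_i)$. We may therefore identify a policy with a law $\pi$ of $(b,t,\ell)$ that has the prescribed $(b,t)$-marginal and satisfies $\E\{b|\ell\}=\tanh(\ell/2)$. Let $\mathcal S$ be the set of such laws that are invariant under $(b,t,\ell)\mapsto(-b,-t,-\ell)$. It is convex, and compact and metrizable in the weak topology.

Let $u_\kappa(\pi',\pi)$ be the payoff of a sensor using $\pi'$ when all the others use $\pi\in\mathcal S$. It is affine in $\pi'$. It is jointly continuous, because $t$ has a fixed integrable law and $\hat b$ is bounded and continuous except where both $+\infty$ and $-\infty$ occur, an event of probability zero. A policy and its mirror image have the same payoff, so it suffices to consider deviations in $\mathcal S$.

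Put $h(\ell)=1/\cosh(\ell/2)$, with $h(\pm\infty)=0$, and $m(\pi)=\E\{h(\ell)^2\}$. The function $m$ is affine and continuous. For $0<\varepsilon<1$, the set $\mathcal S_\varepsilon=\{\pi\in\mathcal S:m(\pi)\geq\varepsilon\}$ is nonempty, convex, and compact. A correspondence from such a set to itself with closed graph and nonempty convex values has a fixed point~\cite{Glicksberg}. Hence there exists
\begin{equation}\label{eqn:fixed}
\pi\in\operatorname*{arg\,max}_{\pi'\in\mathcal S_\varepsilon}u_\kappa(\pi',\pi).
\end{equation}
In Appendix~\ref{app:slack}, we show that $m(\pi)>\varepsilon$ if $\varepsilon$ is small enough in terms of $\kappa_0$ alone. Then $\pi$ is a best response in all of $\mathcal S$: a better policy could be mixed with $\pi$, with small weight, without leaving $\mathcal S_\varepsilon$. The set of pairs $(\kappa,\pi)\in[0,\kappa_0]\times\mathcal S_\varepsilon$ for which $\pi$ is a symmetric equilibrium is compact and has a nonempty section over each $\kappa$. Such a set admits a Borel selection~\cite{KRN}.

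We now derive some formulas for $\pi$, including the bound on the error. Write $m=m(\pi)$, and let $\nu$ be the law of $\ell$ weighted by $h(\ell)$. It is a symmetric measure on $\R$ with $\int h\,\mathrm d\nu=m$ and $\nu(\R)\leq\sqrt m$. Given $b$, the law of $\ell$ on $\R$ is $e^{b\ell/2}\nu(\mathrm d\ell)$. Define
\[
F_j(\ell)=\int h(\ell+L)\,\nu^{*j}(\mathrm dL).
\]
The posterior variance of $b$ is $h(\sum_i\ell_i)^2$. By Bayes' rule, the error with $j$ sensors using $\pi$ is $F_j(0)$. Likewise, when $N-1$ sensors use $\pi$ and the remaining one reports $\ell$, the expected posterior variance is $F_{N-1}(0)g(\ell)$, where
\[
g(\ell)=h(\ell)F_{N-1}(\ell)/F_{N-1}(0),\qquad g(\pm\infty)=0 .
\]
We have the elementary relations
\[
\frac{h(L+\ell)+h(L-\ell)}2=\frac{2\cosh(L/2)\cosh(\ell/2)}{\cosh L+\cosh\ell}\geq h(L)h(\ell).
\]
Since $\nu$ is symmetric, they show that $g$ is even and nonincreasing in $|\ell|$, and that $F_j(\ell)\geq h(\ell)F_j(0)$. Integrating against $\nu$ gives $F_{j+1}(0)\geq mF_j(0)$. The error with $N$ sensors is thus at least $m^N\geq\varepsilon^N$, as claimed.

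For even $j$, both $h$ and $\nu^{*j}$ have nonnegative Fourier transforms, so $F_j\leq F_j(0)$. For odd $j$, it follows that $F_j\leq\nu(\R)F_{j-1}(0)\leq F_j(0)/\sqrt m$. Altogether,
\begin{equation}\label{eqn:gbounds}
h^2\leq g\leq\min\{1,h/\sqrt m\}.
\end{equation}

For any policy $\pi'$, put $t_\pm(\ell)=\E\{t\,|\,b=\pm1,\ell\}$. Given $(b,\ell)$, the variable $t$ is independent of the other messages. Its posterior covariance with $b$ is therefore $(1-\hat b^2)(t_+-t_-)/2$, and $\E\{t(\hat b-b)\}$ is minus the mean of this covariance. Hence
\begin{equation}\label{eqn:value}
v(\pi'):=\frac{u_\kappa(\pi',\pi)}{F_{N-1}(0)}=\E_{\pi'}\Big\{g(\ell)\Big(\frac{t_-(\ell)-t_+(\ell)}2-\kappa\Big)\Big\},
\end{equation}
where the integrand is zero at $\ell=\pm\infty$.

\section{Proof of Lemma~\ref{lemma:binary}: The Constraint Is Not Active}\label{app:slack}
Suppose that $\pi$ satisfies~\eqref{eqn:fixed} and that $m(\pi)=\varepsilon=e^{-\Lambda}$. We derive a contradiction for large $\Lambda$. All terms $o(\cdot)$ refer to $\Lambda\to\infty$ and are uniform in $N\geq2$, $\kappa\in[0,\kappa_0]$, and $\pi$. Expectations are under $\pi$. Put
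\[
\beta=\sqrt{2\Lambda},\qquad R=\E\{g(\ell)\},\qquad \mathcal I=\{\ell:\ \Lambda-\sqrt\Lambda\leq|\ell|\leq\Lambda+\sqrt\Lambda\}.
\]
Since $h(\ell)^2\geq e^{-|\ell|}$, Markov's inequality gives $\P\{|\ell|<\Lambda-\sqrt\Lambda\}\leq e^{-\sqrt\Lambda}$. By~\eqref{eqn:gbounds}, $g(\ell)\leq2e^{-(|\ell|-\Lambda)/2}$. Therefore,
\begin{equation}\label{eqn:window}
\E\{(1+|\ell|)g(\ell);\ell\notin\mathcal I\}=o(1/\Lambda).
\end{equation}

\emph{Step 1: threshold policies.} For $T\geq0$, let $\pi_T$ report $-b$ if $bt<-T$, and $b$ otherwise. Its log-likelihood ratios are $\pm\ell_T$, where $\ell_T=\log(\Phi(T)/\Phi(-T))$ and $\Phi$ is the standard Gaussian distribution function. It belongs to $\mathcal S_\varepsilon$ whenever $\ell_T\leq\Lambda$. On the report $+1$, we have $t_-\geq T$ and $t_+\leq1$. By symmetry and~\eqref{eqn:value},
\begin{equation}\label{eqn:thr}
v(\pi)\geq v(\pi_T)\geq g(\ell_T)\big((T-1)/2-\kappa_0\big)\qquad\text{if }\ell_T\leq\Lambda .
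\end{equation}
Taking $T=3+2\kappa_0$ and using $g\geq h^2$, we get $v(\pi)\geq v_0$ for a constant $v_0>0$ depending only on $\kappa_0$.

\emph{Step 2: an upper bound on $v(\pi)$.} By symmetry, $t_+(\ell)=-t_-(-\ell)$, so $v(\pi)\leq\E\{gt_-\}$. The law of $\ell$ given $b=-1$ has density $2/(1+e^\ell)\geq\min\{1,e^{-\ell}\}$ with respect to the law of $\ell$. Put $G=\exp(\beta t_--\beta^2/2-\ell)$. Jensen's inequality gives
\[
\E\{t_-^2;-\infty<\ell\leq0\}\leq1,\qquad \E\{G;0<\ell<\infty\}\leq1 .
\]
The contribution of $\ell\leq0$ to $\E\{gt_-\}$ is thus at most $\sqrt R\leq\beta^{1/2}R+\beta^{-1/2}$. For $\ell>0$, we use $t_-\leq\beta/2+(\ell+G)/\beta$, and note that $\beta/2+\ell/\beta\leq\beta+1$ on $\mathcal I$. With~\eqref{eqn:window} and $\E\{g;\ell>0\}\leq R/2$, we obtain
\[
v_0\leq v(\pi)\leq(\tfrac12+o(1))\beta R+o(1).
\]
Consequently, $\beta R\geq v_0$ for large $\Lambda$, the quantity in~\eqref{eqn:window} is $o(R)$, and
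\begin{equation}\label{eqn:vupper}
v(\pi)\leq(\tfrac12+o(1))\beta R .
\end{equation}

\emph{Step 3: a less informative policy does better.} On $\R^N$, put $L=\sum_i\ell_i$ and consider the measure $Q=h(L)\,\nu^{\otimes N}/F_{N-1}(0)$. Its first marginal is the law of $\ell$ weighted by $g$, and its mass is $R$. By exchangeability,
\[
\int\ell_1\sgn(L)\,\mathrm dQ=\frac1N\int|L|\,\mathrm dQ\geq0 .
\]
Thus $\{\ell_1L\geq0\}$ carries at least half of $\int|\ell_1|\,\mathrm dQ$. Since $|\ell_1|=(1+o(1))\Lambda$ on $\mathcal I$, estimate~\eqref{eqn:window} gives
\[
Q\{\ell_1\in\mathcal I\}=(1-o(1))R,\qquad Q\{\ell_1\in\mathcal I,\ \ell_1L\geq0\}\geq(\tfrac12-o(1))R .
\]
By the definition of $g$,
\[
\E\{g(|\ell|-1);\ell\in\mathcal I\}=\int_{\ell_1\in\mathcal I}\frac{h(|\ell_1|-1)}{h(\ell_1)}\cdot\frac{h(L-\sgn\ell_1)}{h(L)}\,\mathrm dQ .
\]
The first ratio is $e^{1/2}-o(1)$. The second is always at least $e^{-1/2}$, and it is at least $1/\cosh(1/2)$ when $\ell_1L\geq0$. As $e^{1/2}/\cosh(1/2)>1.46$, the integral is at least $(1.23-o(1))R$. Since $g$ is nonincreasing in $|\ell|$, we conclude that
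\[
g(\Lambda-\sqrt\Lambda-1)\geq1.2R
\]
for large $\Lambda$. Choose $T$ with $\ell_T=\Lambda-\sqrt\Lambda-1$, so that $T=(1-o(1))\beta$. Then~\eqref{eqn:thr} gives $v(\pi)\geq(0.6-o(1))\beta R$. This contradicts~\eqref{eqn:vupper} and completes the proof.

\end{document}
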